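# A pointwise proof of the scaled polarity inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gilboa, Segal and Slomka proved sharp volume-ratio inequalities for the scaled gauge transform, and deduced Santaló and reverse Santaló inequalities for the scaled polarity transform. We give a short proof of their three main theorems, with the same threshold, the same constants and the equality cases. The inequalities come from integrating one inequality between two functions of a real variable. The extremizers below the threshold come from a layer-cake decomposition, which also reduces their two-parameter family to one parameter.

## 1. Introduction

### Notation

Let $\mathcal C$ be the class of lower semicontinuous convex functions $\varphi:\mathbb R^n\to[0,\infty]$ with $\varphi(0)=0$. Write
$$I(\varphi)=\int_{\mathbb R^n}e^{-\varphi},\qquad \mathcal C_+=\{\varphi\in\mathcal C:0<I(\varphi)<\infty\}.$$
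The Legendre and polarity transforms are
$$\mathcal L\varphi(y)=\sup_x\big(\langle x,y\rangle-\varphi(x)\big),\qquad 
\mathcal A\varphi(y)=\inf\{s>0:\langle x,y\rangle\le 1+s\varphi(x)\text{ for all }x\}.$$
The latter is $\sup_x(\langle x,y\rangle-1)/\varphi(x)$ with the usual conventions. Both transforms map $\mathcal C$ to itself, and $\mathcal L$ is an involution. The gauge transform is $\mathcal J=\mathcal A\mathcal L$, so $\mathcal A=\mathcal J\mathcal L$. For $\alpha>0$ and $\varphi\in\mathcal C_+$ put
$$R_\alpha(\varphi)=\frac{I(\alpha\mathcal J\varphi)}{I(\varphi)},\qquad P_\alpha(\varphi)=I(\varphi)\,I(\alpha\mathcal A\varphi).$$

A *body* is a compact convex set $K$ that has nonempty interior and contains $0$. Its volume is $|K|$ and its gauge is $\|\cdot\|_K$. The function $1_K^\infty$ is $0$ on $K$ and $\infty$ elsewhere. For $0<s\le\infty$, let $T_{K,s}$ equal $\|\cdot\|_K$ where $\|\cdot\|_K\le s$, and $\infty$ elsewhere. The Euclidean unit ball has volume $\kappa_n$.

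### The threshold

For $0<\alpha\le(n+2)^2/4$, define $z$, $w$ and $m(\alpha)$ by
$$zw=\alpha,\qquad z+w=n+2,\qquad 0<z\le w,\qquad m(\alpha)=\frac{w\,e^{z-w}}{z^{n+1}}. \tag{1}$$
Here $z$ increases with $\alpha$, and $\frac{d}{dz}\log m=(w-1)(\frac1w-\frac1z)<0$ for $z<w$. So $m$ decreases from $\infty$ to $(2/(n+2))^n$, which is less than $1/n!$ by the AM–GM inequality. Define $\alpha_n$ by
$$m(\alpha_n)=1/n!.$$
This is exactly the threshold $\rho_n(n+2)^2$ of [GSS]; the change of variables is in Section 5.

### The theorems

The following are Theorems 1.1, 1.2 and 1.3 of [GSS]. The second is stated in a sharper form.

**Theorem A.** Let $\alpha\ge\alpha_n$ and $\varphi\in\mathcal C_+$. Then
$$\frac{n!}{\alpha^n}\le R_\alpha(\varphi)\le\frac1{n!}.$$
Equality holds on the left if and only if $\varphi=1_K^\infty$ for a body $K$. It holds on the right if and only if $\varphi=\|\cdot\|_K$ for a body $K$.

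**Theorem B.** Let $1<\alpha<\alpha_n$. There are $s\in(0,\infty]$ and $\gamma$ with
$$1+\frac1{100n}\le\gamma\le4n^{3/2}e^{2\alpha/n}$$
such that, for every body $K$ and every $\varphi\in\mathcal C_+$,
$$\frac1{\gamma\, n!}=R_\alpha(\alpha\mathcal JT_{K,s})\le R_\alpha(\varphi)\le R_\alpha(T_{K,s})=\frac{\gamma\, n!}{\alpha^n}.$$

**Theorem C.** Let $\varphi\in\mathcal C_+$, and suppose that $e^{-\varphi}$ has barycenter $0$. Let $c_{\mathcal L}$ be the constant in (S3) below.

1. If $\alpha\ge\alpha_n$, then
$$c_{\mathcal L}\frac{\sqrt[n]{n!}}{\alpha}\le P_\alpha(\varphi)^{1/n}\le\frac{2\pi}{\sqrt[n]{n!}}.$$
2. If $1<\alpha<\alpha_n$, then
$$\frac{c_{\mathcal L}}{(1+\delta)\sqrt[n]{n!}}\le P_\alpha(\varphi)^{1/n}\le2\pi(1+\delta)\frac{\sqrt[n]{n!}}{\alpha},$$
where $0\le\delta=\delta(n,\alpha)\le C\max\{\frac{\log n}n,\frac\alpha{n^2}\}$ and $C$ is universal.
3. If $\varphi$ is even, then for every $\alpha>0$,
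$$P_\alpha(\varphi)^{1/n}\le\kappa_n^{2/n}\Big(1+\frac{(n!)^{2/n}}\alpha\Big).$$

The lower bounds do not need the barycenter assumption.

In particular, for centered $e^{-\varphi}$ and $\alpha$ of order $n^2$, the quantity $P_\alpha(\varphi)^{1/n}$ has order $1/n$.

Our proofs of Theorems A and B use only calculus and basic facts about convex functions. For Theorem C we use the same three classical inequalities as [GSS]:

- **(S1)** $|K||K^\circ|\le\kappa_n^2$ for every body $K=-K$, where $K^\circ$ is the polar body [S].
- **(S2)** $I(\varphi)I(\mathcal L\varphi)\le(2\pi)^n$ if $\varphi\in\mathcal C_+$ and $e^{-\varphi}$ has barycenter $0$ [AKM]; see also [L].
- **(S3)** $I(\varphi)I(\mathcal L\varphi)\ge c_{\mathcal L}^n$ for all $\varphi\in\mathcal C_+$, with a universal $c_{\mathcal L}>0$ [KM, FM].

### Previous work

The transforms $\mathcal A$ and $\mathcal J$ were studied by Artstein-Avidan and Milman [AM]. For $\alpha=1$, Artstein-Avidan and Slomka [AS] bounded $P_1$ on even functions. Florentin and Segal [FS] showed that $R_1$ is maximized by truncated gauges, with maximum $(1+\Theta(1/n))\,n!$.

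For general $\alpha$, the only proof I know is that of [GSS], which follows the method of [FS]. By Brunn–Minkowski, the profile $t\mapsto|\{\varphi\le t\}|^{1/n}$ is concave. Its $n$-th power is integrated against a kernel that has either one or three sign changes. Accordingly, the profile is replaced by a line or a broken line fitted at the zeros of the kernel. A compactness and contradiction argument then gives a maximizer in a two-parameter family $\psi_{K,r,t_0}$, with $r\in[0,1]$ and $t_0>0$. The lower bound on $\gamma$ is imported from [FS].

### What is new

1. **The comparison is pointwise.** We write $I(\varphi)$ as the integral of an explicit function of $\mathcal J\varphi(x)$. It can then be compared with $I(\alpha\mathcal J\varphi)$ integrand by integrand. This gives Theorem A with its equality cases, the upper bound on $\gamma$, and the comparison needed for Theorem C. No competitor to $\varphi$ is constructed.
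2. **The extremizers come from linearity.** The volume profile of every $\varphi\in\mathcal C_+$ is a positive mixture of the profiles of truncated gauges and an indicator. This replaces the analysis of three sign changes. It also shows that one may take $r\in\{0,1\}$, since $T_{K,s}=\psi_{K,0,s}$ for $s<\infty$ and $T_{K,\infty}=\psi_{K,1,t_0}$.
3. **Fewer results are used.** Neither Brunn–Minkowski nor the estimates of [FS] are needed, and the constants in Theorem B are explicit.

Several ingredients are not new, and are reproved here. The level-set relation (2) is from [AM]; see also [AS, FS]. The auxiliary function $h$ in Lemma 2, which determines the threshold, and the reciprocity (8) appear in [GSS]. The passage from $\mathcal J$ to $\mathcal A$ through $\mathcal L$ is from [FS, GSS]. For Theorem C(3) we follow [GSS], with Minkowski's inequality in place of a binomial estimate.

## 2. An identity and a scalar inequality

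For $t>0$ and $\psi\in\mathcal C$, the conditions $\mathcal A\psi(x)\le t$ and $\mathcal L\psi(x/t)\le1/t$ both say that $\langle x,y\rangle\le1+t\psi(y)$ for all $y$. Taking $\psi=\mathcal L\varphi$ gives
$$\{\mathcal J\varphi\le t\}=t\,\{\varphi\le1/t\}. \tag{2}$$
Hence $\mathcal J\mathcal J\varphi=\varphi$ and $\mathcal J1_K^\infty=\|\cdot\|_K$.

We use the conventions $1/0=\infty$ and $1/\infty=0$, and set
$$G(t)=\int_0^tu^ne^{-u}\,du\qquad(0\le t\le\infty).$$

**Lemma 1.** For $\varphi\in\mathcal C$ and $\alpha>0$,
$$I(\alpha\mathcal J\varphi)=\alpha^{-n}\int_{\mathbb R^n}G(\alpha/\varphi),\qquad I(\varphi)=\int_{\mathbb R^n}G(1/\mathcal J\varphi).$$

*Proof.* By the layer-cake formula and (2),
$$I(\alpha\mathcal J\varphi)=\int_0^\infty e^{-t}\,|\{\mathcal J\varphi\le t/\alpha\}|\,dt=\int_0^\infty e^{-t}(t/\alpha)^n\,|\{\varphi\le\alpha/t\}|\,dt. \tag{3}$$
The condition $\varphi(x)\le\alpha/t$ means $t\le\alpha/\varphi(x)$, so Tonelli's theorem gives the first identity. The second is the first applied to $\mathcal J\varphi$ with $\alpha=1$. ∎

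From now on, put $M=m(\alpha)$ if $\alpha\le\alpha_n$, and $M=1/n!$ if $\alpha\ge\alpha_n$. In both cases $M\ge1/n!$.

**Lemma 2.** For $0\le t\le\infty$ we have $e^{-\alpha/t}\le M\,G(t)$. The inequality is strict for $0<t<\infty$.

*Proof.* The case $\alpha>\alpha_n$ follows from the case $\alpha=\alpha_n$. So let $\alpha\le\alpha_n$, and take $z,w$ as in (1). The difference $D(t)=MG(t)-e^{-\alpha/t}$ satisfies
$$D'(t)=t^ne^{-t}\big(M-h(t)\big),\qquad h(t)=\frac{\alpha e^{t-\alpha/t}}{t^{n+2}},\qquad \frac{h'(t)}{h(t)}=\frac{(t-z)(t-w)}{t^2}.$$
Thus $h$ rises to $h(z)=M$, falls until $t=w$, and then rises to $\infty$. So $D$ first strictly increases and then strictly decreases. Since $D(0)=0$ and $D(\infty)=Mn!-1\ge0$, it is positive on $(0,\infty)$. ∎

## 3. Proofs of Theorems A and C

Apply Lemma 2 at $t=1/\mathcal J\varphi(x)$, and then at $t=\alpha/\varphi(x)$. Integrating in $x$ and using Lemma 1, we get, for every $\varphi\in\mathcal C$ and $\alpha>0$,
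$$\begin{aligned}
I(\alpha\mathcal J\varphi)&\le M\int G(1/\mathcal J\varphi)=M\,I(\varphi),\\
I(\varphi)&\le M\int G(\alpha/\varphi)=M\alpha^n\,I(\alpha\mathcal J\varphi).
\end{aligned} \tag{4}$$
The integrals are allowed to be infinite. In particular, $\alpha\mathcal J$ preserves $\mathcal C_+$ for every $\alpha>0$.

**Proof of Theorem A.** Here $M=1/n!$, so (4) gives both inequalities. Equality in Lemma 2 now holds exactly at $t=0$ and $t=\infty$. Hence the lower bound is attained exactly when $\varphi\in\{0,\infty\}$ almost everywhere. The upper bound is attained exactly when $\mathcal J\varphi\in\{0,\infty\}$ almost everywhere.

Suppose $\psi\in\mathcal C_+$ takes values in $\{0,\infty\}$ almost everywhere, and let $K$ be the closure of $\{\psi<\infty\}$. This convex set has positive volume. The function $\psi$ vanishes on its interior by continuity, and on all of $K$ by lower semicontinuity. So $\psi=1_K^\infty$, and $K$ is a body because $|K|=I(\psi)<\infty$. Since $\mathcal J$ exchanges $1_K^\infty$ and $\|\cdot\|_K$, both equality cases follow. ∎

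For $1<\alpha<\alpha_n$, formula (1) gives
$$\frac{M\alpha^n}{n!}=\frac{w^ne^{-w}}{n!}\cdot\frac{w^2}{\alpha}\cdot e^{z}\le\frac{(n+2)^2}{\sqrt{2\pi n}}\,e^{2\alpha/n}\le4n^{3/2}e^{2\alpha/n}. \tag{5}$$
We used $w^ne^{-w}\le(n/e)^n\le n!/\sqrt{2\pi n}$ and $z=\alpha/w\le2\alpha/n$.

**Proof of Theorem C.** Apply (4) to $\mathcal L\varphi$, multiply by $I(\varphi)$, and use (S2) and (S3). This gives
$$\frac{c_{\mathcal L}^n}{M\alpha^n}\le P_\alpha(\varphi)\le(2\pi)^nM. \tag{6}$$
Only the upper bound uses the barycenter. Part 1 is the case $M=1/n!$.

Part 2 follows from (5) and (6) with $1+\delta=(4n^{3/2}e^{2\alpha/n})^{1/n}$. To bound $\delta$, let $\varepsilon=\max\{\frac{\log n}{n},\frac{\alpha}{n^2}\}$. Since $1<\alpha<(n+2)^2/4$, we have $\frac1{2n}\le\varepsilon\le\frac94$. Thus $\log(1+\delta)\le7\varepsilon$, and $\delta\le C\varepsilon$ because $\varepsilon$ is bounded.

For part 3, note that for any $\varphi\in\mathcal C_+$ and $t>0$ the set $K_t=\{\varphi\le t\}$ is a body. Indeed, all these closed convex sets have finite volume, $|K_u|>0$ for large $u$, and $K_t\supseteq(t/u)K_u$ for $u>t$. The definition of $\mathcal A$ gives
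$$\{\alpha\mathcal A\varphi\le s\}\subseteq(1+st/\alpha)K_t^\circ\qquad(s,t>0).$$
For even $\varphi$, the layer-cake formula, (S1) and Minkowski's inequality in $L^n(e^{-s-t}\,ds\,dt)$ therefore give
$$P_\alpha(\varphi)\le\kappa_n^2\int_0^\infty\!\!\int_0^\infty\Big(1+\frac{st}\alpha\Big)^ne^{-s-t}\,ds\,dt\le\kappa_n^2\Big(1+\frac{(n!)^{2/n}}\alpha\Big)^n.\qquad ∎$$

## 4. Proof of Theorem B

For a measurable function $v\ge0$ on $(0,\infty)$, define the linear functionals
$$U(v)=\int_0^\infty e^{-t}v(t)\,dt,\qquad W(v)=\int_0^\infty e^{-t}(t/\alpha)^nv(\alpha/t)\,dt.$$
By (3), $R_\alpha(\varphi)=W(V)/U(V)$, where $V(t)=|\{\varphi\le t\}|$.

**Step 1: truncated gauges.** For $\varphi=T_{K,s}$ we have $V=|K|\,v_s$, where $v_s(t)=\min(t,s)^n$. For $0<s<\infty$,
$$U(v_s)=B(s):=n\int_0^su^{n-1}e^{-u}\,du,\qquad W(v_s)=(s/\alpha)^nB(\alpha/s).$$
The first formula is an integration by parts. The second follows from $(t/\alpha)^nv_s(\alpha/t)=(s/\alpha)^nv_{\alpha/s}(t)$. So, for every body $K$,
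$$R_\alpha(T_{K,s})=Q(s):=\frac{s^nB(\alpha/s)}{\alpha^nB(s)}.$$
Since $B(s)\sim s^n$ as $s\to0$ and $B(\infty)=n!$, the function $Q$ extends continuously to $[0,\infty]$, with
$$Q(0)=\frac{n!}{\alpha^n}=\frac{W(1)}{U(1)},\qquad Q(\infty)=\frac1{n!}=\frac{W(v_\infty)}{U(v_\infty)}.$$
Let $\lambda=\max_{[0,\infty]}Q$. Then
$$W(v)\le\lambda\,U(v) \tag{7}$$
holds for $v=1$ and for every $v_s$ with $0\le s\le\infty$, where $v_0=0$. By Tonelli's theorem, (7) is preserved under positive mixtures.

**Step 2: every profile is such a mixture.** Let $\varphi\in\mathcal C_+$, and fix a unit vector $\theta$. The function
$$f(t)=f_\theta(t)=\max\{r\ge0:\varphi(r\theta)\le t\}\qquad(t>0)$$
is finite, nonnegative, nondecreasing and concave. Hence its right derivative $f'_+(u)$ and the ratio $f(u)/u$ are both nonnegative and nonincreasing. The same is then true of
$$p(u)=f'_+(u)\,\big(f(u)/u\big)^{n-1}.$$
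So for $b>0$ the set $\{p>b\}$ is an interval with endpoints $0$ and some $s(b)\in[0,\infty]$. The layer-cake formula for $p$ gives
$$f(t)^n=f(0+)^n+\int_0^tp(u)\,nu^{n-1}\,du=f(0+)^n+\int_0^\infty v_{s(b)}(t)\,db.$$
(This is the classical representation of an increasing concave function by truncated linear functions, in the variable $t^n$.)

Thus (7) holds for each $f_\theta^n$. In polar coordinates $V=\frac1n\int_{S^{n-1}}f_\theta^n\,d\theta$, so (7) holds for $V$. That is, $R_\alpha(\varphi)\le\lambda$.

**Step 3: the size of $\lambda$.** Put $\gamma=\lambda\alpha^n/n!$. By (4) we have $\lambda\le M$, so (5) gives the upper bound on $\gamma$.

For the lower bound take $s=1/(10n)$. Since $e^{-x}\le1-x/2$ on $[0,1]$,
$$\frac{B(s)}{s^n}=n\int_0^1u^{n-1}e^{-su}\,du\le1-\frac s4=1-\frac1{40n}.$$
Also $\alpha/s\ge10n$, and $e^{-u}\le e^{-5n}e^{-u/2}$ for $u\ge10n$. Hence
$$1-\frac{B(\alpha/s)}{n!}\le\frac{e^{-5n}}{(n-1)!}\int_0^\infty u^{n-1}e^{-u/2}\,du=(2e^{-5})^n\le\frac1{70n}.$$
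Therefore
$$\gamma\ge\frac{Q(s)}{Q(0)}\ge\frac{1-\frac1{70n}}{1-\frac1{40n}}\ge1+\frac1{100n}.$$
In particular, $Q$ attains its maximum at some $s_*\in(0,\infty]$, and $R_\alpha(T_{K,s_*})=\lambda=\gamma n!/\alpha^n$ for every body $K$.

**Step 4: the minimum.** By Lemma 1,
$$I\big(\alpha\mathcal J(\alpha\mathcal J\varphi)\big)=\alpha^{-n}\int G(1/\mathcal J\varphi)=\alpha^{-n}I(\varphi).$$
Consequently
$$R_\alpha(\varphi)\,R_\alpha(\alpha\mathcal J\varphi)=\alpha^{-n}. \tag{8}$$
By Step 2 applied to $\alpha\mathcal J\varphi$, we get $R_\alpha(\varphi)\ge1/(\alpha^n\lambda)=1/(\gamma n!)$. By (8) applied to $T_{K,s_*}$, this value is attained at $\alpha\mathcal JT_{K,s_*}$. ∎

## 5. Agreement with the statements in [GSS]

**The threshold.** In [GSS, Lemma 3.4], $\rho_n$ is defined as the solution $\rho\in(0,\frac14)$ of
$$(1-d)\,(4\rho)^{-1/(n+2)}e^{d}=\Big(\frac{2\sqrt[n]{n!}}{n+2}\Big)^{n/(n+2)},\qquad d=\sqrt{1-4\rho}.$$
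For $\alpha=\rho(n+2)^2$, the numbers in (1) are $z=\frac{n+2}2(1-d)$ and $w=\frac{n+2}2(1+d)$. Raised to the power $n+2$, the equation reads
$$\Big(\frac2{n+2}\Big)^n\frac1{m(\alpha)}=\Big(\frac2{n+2}\Big)^nn!.$$
So $\alpha_n=\rho_n(n+2)^2$.

The introduction of the arXiv version of [GSS] prints $\rho^{-1/(n+2)}$ in place of $(4\rho)^{-1/(n+2)}$. This is a misprint, and their proofs use the definition above. For $n=1$ the misprinted equation has its root below $1/9$. It would therefore allow $\alpha<1$ in Theorem A, where the two bounds contradict each other.

**The equality cases.** In [GSS] these are stated for bodies with $0$ in the interior. On the whole class $\mathcal C_+$ one must also allow $0\in\partial K$, as in [FS] and in Theorem A. For example, $K=[0,1]^n$ gives equality. If $\varphi$ is finite near $0$, the body in Theorem A has $0$ in its interior, and the two statements coincide.

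## References

[AKM] S. Artstein-Avidan, B. Klartag, V. Milman, *The Santaló point of a function, and a functional form of the Santaló inequality*, Mathematika 51 (2004), 33–48.

[AM] S. Artstein-Avidan, V. Milman, *Hidden structures in the class of convex functions and a new duality transform*, J. Eur. Math. Soc. 13 (2011), 975–1004.

[AS] S. Artstein-Avidan, B. A. Slomka, *A note on Santaló inequality for the polarity transform and its reverse*, Proc. Amer. Math. Soc. 143 (2015), 1693–1704.

[FM] M. Fradelizi, M. Meyer, *Increasing functions and inverse Santaló inequality for unconditional functions*, Positivity 12 (2008), 407–420.

[FS] D. I. Florentin, A. Segal, *A Santaló-type inequality for the $\mathcal J$ transform*, arXiv:1910.10260.

[GSS] S. Gilboa, A. Segal, B. A. Slomka, *The scaled polarity transform and related inequalities*, J. Fixed Point Theory Appl. 27 (2025), article 73; arXiv:2502.11524. Numbering follows the arXiv version.

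[KM] B. Klartag, V. Milman, *Geometry of log-concave functions and measures*, Geom. Dedicata 112 (2005), 169–182.

[L] J. Lehec, *A direct proof of the functional Santaló inequality*, C. R. Acad. Sci. Paris, Ser. I 347 (2009), 55–58.

[S] L. A. Santaló, *Un invariante afín para los cuerpos convexos del espacio de $n$ dimensiones*, Portugal. Math. 8 (1949), 155–161.
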